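\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{prg}[thm]{}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\K}{\mathrm{K}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Csr}{C^*_{\mathrm{sr}1}}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\her}{her}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Continuity of the unitary Cuntz semigroup]{A short proof of the continuity of the unitary Cuntz semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cantier's theorem that the unitary Cuntz semigroup $\Cu_1$ is a continuous functor from $C^*$-algebras of stable rank one to the category $\Cu^\sim$. The elements of $\Cu_1(A)$ that dominate a given element are ordered by their Cuntz classes alone. Using this, we check the universal property of the inductive limit directly from R{\o}rdam's lemma and the continuity of $\K_1$. No auxiliary category or completion is needed, and the continuity of the Cuntz semigroup is not assumed.
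\end{abstract}
\maketitle

\section{Introduction}

The Cuntz semigroup $\Cu(A)$ of a $C^*$-algebra $A$ is used in classification largely because it is compatible with inductive limits. This was proved for sequences by Coward, Elliott and Ivanescu \cite{CEI08}, and for arbitrary systems by Antoine, Perera and Thiel \cite[Corollary 3.2.9]{APT18}. In order to record also the $\K_1$-groups of $A$ and of its ideals, Cantier introduced the unitary Cuntz semigroup $\Cu_1(A)$. It is defined on the category $\Csr$ of $C^*$-algebras of stable rank one and takes values in a category $\Cu^\sim$ of ordered monoids. We give a new proof of his main result, \cite[Theorem 1.1]{C21}.

\begin{thm}\label{thm:main}
The assignment $A\mapsto\Cu_1(A)$ is a functor $\Csr\to\Cu^\sim$ that preserves inductive limits. That is, if $(A_i,\phi_{ij})_{i\in\Lambda}$ is an inductive system in $\Csr$ with limit $(A,\phi_i)$, then $(\Cu_1(A),\Cu_1(\phi_i))$ is the inductive limit of $(\Cu_1(A_i),\Cu_1(\phi_{ij}))_{i\in\Lambda}$ in $\Cu^\sim$.
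\end{thm}

Here $\Lambda$ is any directed set, the algebras need not be separable or unital, and the maps need not be injective.

The original proof \cite[\S\S 3.5--3.8]{C21} introduces a category $\mathrm{W}^\sim$, a precompleted invariant $\mathrm{W}_1$ of local $C^*$-algebras and a reflector $\mathrm{W}^\sim\to\Cu^\sim$, and adapts the theory of \cite{APT18} to them. An and Liu \cite[Section 4]{AL23} use eventually-increasing sequences to prove the continuity of a refinement of $\Cu_1$ for unital separable algebras of stable rank one. The closest work to ours is Cantier's later paper \cite{C23}, which treats all invariants of this type at once. There he defines a category of systems of groups over abstract Cuntz semigroups, constructs its inductive limits on top of those of the category $\Cu$, and shows that a `webbing' functor preserves them.

Our proof constructs no limit object. An element of $\Cu_1(A)$ is a Cuntz class together with a $\K_1$-class, and it can be pushed up to any larger Cuntz class in exactly one way. We push it up to the class of a positive element that comes from some $A_i$. After that, only this one positive element has to be followed along the system, and the continuity of $\K_1$ applies to the ideals it generates. This gives two short lemmas, and the universal morphism is then defined by a single formula.

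Several ingredients are borrowed. The description of $\Cu_1$ by ideals is Cantier's. In \cite[Theorem 4.8]{C21} it is obtained after continuity and under a $\sigma$-unitality hypothesis. We establish it first and without that hypothesis, using Brown's theorem as he does, together with the usual $2\times2$ rotation. Proposition~\ref{prop:axioms} is also his, and our proof of it condenses the one in \cite[\S 2.1]{C23}. The two lemmas are the analogues of the conditions that characterize inductive limits in $\Cu$ (see \cite{CEI08} and \cite[Lemma 3.8]{TV22}), and their norm estimates are the ones familiar from that setting. Conditions of this kind were used for the augmented Cuntz semigroup in \cite{Rob12} and \cite{RS21}. The last step is the standard extension of a map from a basis of a domain. None of the results of \cite{C21}, \cite{C23} or \cite{AL23} is assumed, nor is any result on inductive limits of Cuntz semigroups.

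Section~\ref{sec:prelim} contains the definitions and the classical facts that we quote. Section~\ref{sec:cu1} shows that $\Cu_1$ is a well-defined functor into $\Cu^\sim$, and Section~\ref{sec:cont} shows that it is continuous.

\section{Preliminaries}\label{sec:prelim}

For $a\in(A\otimes\KK)_+$, we denote by $\her(a)$ and $I_a$ the hereditary subalgebra and the closed ideal of $A\otimes\KK$ generated by $a$. A $^*$-homomorphism and its stabilization are denoted by the same letter, and $B^\sim$ is the algebra $B$ with a unit adjoined.

\subsection{The Cuntz semigroup}

\begin{prg}\textbf{(The category $\Cu^\sim$.)}
An \emph{ordered monoid} is a commutative monoid with a translation-invariant partial order. Its elements need not be positive. We write $s\ll t$ if every increasing sequence whose supremum exists and dominates $t$ has a term that dominates $s$. The objects of $\Cu^\sim$ are the ordered monoids in which $0\ll0$ and the following hold.
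\begin{itemize}
\item[(O1)] Increasing sequences have suprema.
\item[(O2)] Each element is the supremum of a $\ll$-increasing sequence.
\item[(O3)] If $s'\ll s$ and $t'\ll t$, then $s'+t'\ll s+t$.
\item[(O4)] If $(s_n)$ and $(t_n)$ are increasing, then $\sup_n(s_n+t_n)=\sup_ns_n+\sup_nt_n$.
\end{itemize}
The morphisms are the monoid morphisms that preserve $\leq$, $\ll$ and suprema of increasing sequences.
\end{prg}

\begin{prg}\textbf{(The functor $\Cu$.)}
For $a,b\in(A\otimes\KK)_+$, write $a\lesssim b$ if $a=\lim_nc_nbc_n^*$ for some $c_n\in A\otimes\KK$. Antisymmetrizing gives the ordered monoid $\Cu(A)$, whose least element is $0$. Its sum is induced by $a\oplus b:=w_1aw_1^*+w_2bw_2^*$, where $w_1,w_2$ are isometries in the multiplier algebra with $w_1w_1^*+w_2w_2^*=1$. We use two facts; see also the survey \cite{GP}.
\begin{itemize}
\item[(C1)] $\Cu$ is a functor from $C^*$-algebras to $\Cu^\sim$. Moreover, $x\ll[a]$ if and only if $x\leq[(a-\epsilon)_+]$ for some $\epsilon>0$ (\cite{CEI08}).
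\item[(C2)] If $a,b\geq 0$ and $\|a-b\|<\epsilon$, then $(a-\epsilon)_+\lesssim b$ (\cite[Proposition 2.2]{Ror92}).
\end{itemize}
\end{prg}

\subsection{Inductive limits and \texorpdfstring{$\K_1$}{K1}}\label{sec:limits}
Compatible $^*$-homomorphisms $\phi_i:A_i\to A$ exhibit $A$ as the limit of $(A_i,\phi_{ij})$ exactly when $\bigcup_i\phi_i(A_i)$ is dense and $\|\phi_i(a)\|=\lim_j\|\phi_{ij}(a)\|$ for all $a\in A_i$. In that case $A\otimes\KK=\varinjlim A_i\otimes\KK$, and any system of $C^*$-subalgebras $B_i\subseteq A_i$ with $\phi_{ij}(B_i)\subseteq B_j$ has limit $\overline{\bigcup_i\phi_i(B_i)}$. Stable rank one passes to inductive limits \cite[Theorem 5.1]{R83}, so limits in $\Csr$ are the usual ones. We use three facts about $\K_1$.
\begin{itemize}
\item[(K1)] $\K_1$ preserves inductive limits (\cite[\S 8.1]{Bl98}). Thus each class in the limit comes from some stage, and two classes at one stage with the same image in the limit agree at a later stage.
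\item[(K2)] For $a\in B_+$, the inclusion of $\overline{aBa}$ into the closed ideal of $B$ generated by $a$ induces an isomorphism on $\K_1$.
\item[(K3)] If $B$ has stable rank one, each element of $\K_1(B)$ is the class of a unitary in $B^\sim$ (\cite[Theorem 2.10]{R87}).
\end{itemize}
For separable $B$, (K2) is the standard $\K$-theoretic form of Brown's theorem on full hereditary subalgebras \cite[\S 2]{Br77}. The general case follows from (K1), by passing to the limit over the separable $C^*$-subalgebras of $B$ that contain $a$.

\subsection{The unitary Cuntz semigroup}\label{sec:def}
We recall the definition from \cite[Section 3]{C21}. Let $A$ have stable rank one, so that the hereditary subalgebras of $A\otimes\KK$ do too. If $a\lesssim b$, there is $z\in A\otimes\KK$ with $zz^*=a$ and $z^*z\in\her(b)$; see \cite[Proposition 1]{CES11}. Let $z=a^{1/2}\alpha$ be its polar decomposition in the bidual, so that $\alpha\alpha^*$ is the support projection of $a$. The $^*$-homomorphism
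\[
\theta:\her(a)\longrightarrow\her(b),\qquad \theta(d)=\alpha^*d\alpha,
\]
is called a \emph{standard map}.

Consider the pairs $(a,u)$ with $a\in(A\otimes\KK)_+$ and $u$ a unitary in $\her(a)^\sim$. Write $(a,u)\lesssim_1(b,v)$ if $a\lesssim b$ and $[\theta^\sim(u)]=[v]$ in $\K_1(\her(b))$ for a standard map $\theta$. Multiplying $u$ by a scalar does not affect this relation, so we always take $u\in1+\her(a)$. Then $\Cu_1(A)$ is obtained by antisymmetrizing $\lesssim_1$. Its sum is given by $(a\oplus b,u\oplus v)$, where
\[
u\oplus v:=\big(1+w_1(u-1)w_1^*\big)\big(1+w_2(v-1)w_2^*\big),
\]
and a $^*$-homomorphism $\phi$ acts by $(a,u)\mapsto(\phi(a),\phi^\sim(u))$. That all this is well defined is part of Proposition~\ref{prop:picture}.

\section{The \texorpdfstring{$\Cu_1$}{Cu1}-semigroup through ideals}\label{sec:cu1}

In this section we replace the standard maps by inclusions of ideals. We then deduce the axioms for $\Cu_1(A)$ from those for $\Cu(A)$.

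\subsection{The ideal picture}
If $a\lesssim b$, then $I_a\subseteq I_b$. Hence we may write $I_x:=I_a$ for $x=[a]\in\Cu(A)$, and for $x\leq y$ the inclusion induces a map $\delta_{x,y}:\K_1(I_x)\to\K_1(I_y)$.

\begin{dfn}
For any $C^*$-algebra $A$, let $S(A):=\{(x,k)\mid x\in\Cu(A),\ k\in\K_1(I_x)\}$, with
\begin{gather*}
(x,k)\leq(y,l)\quad\text{if}\quad x\leq y\ \text{ and }\ \delta_{x,y}(k)=l,\\
(x,k)+(y,l):=\big(x+y,\ \delta_{x,x+y}(k)+\delta_{y,x+y}(l)\big).
\end{gather*}
A $^*$-homomorphism $\phi$ sends $([a],k)$ to $([\phi(a)],\phi_*(k))$, where $\phi_*$ is induced by the restriction $\phi:I_a\to I_{\phi(a)}$.
\end{dfn}

Inclusions compose, and they commute with restrictions of $\phi$. Hence $S$ is a functor into ordered monoids.

For $s=(x,k)$ we put $|s|:=x$ and say that $s$ \emph{lies over} $x$. For $y\geq x$ we put $s^y:=(y,\delta_{x,y}(k))$. The following property is immediate from the definition of the order, and we use it throughout.
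\begin{itemize}
\item[(U)] The map $t\mapsto|t|$ is an order isomorphism from $\{t\in S(A)\mid t\geq s\}$ onto $\{y\in\Cu(A)\mid y\geq|s|\}$, with inverse $y\mapsto s^y$.
\end{itemize}

\begin{prop}\label{prop:picture}
Let $A$ have stable rank one. Then $\Cu_1(A)$ is well defined, and the map $\xi(a,u):=([a],[u]_{\K_1(I_a)})$ induces a natural isomorphism of ordered monoids $\Cu_1(A)\simeq S(A)$.
\end{prop}

\begin{proof}
Let $a\lesssim b$, and let $z,\alpha,\theta$ be as in \S\ref{sec:def}. Put $V:=\diag(1,\alpha)$. Since $VV^*$ acts as a unit on $M_2(\her(a))$, the map $m\mapsto V^*mV$ is a $^*$-homomorphism on this algebra. It takes values in $M_2(I_b)$, because $(aca)\alpha=aca^{1/2}z\in I_b$ for $c\in A\otimes\KK$ and $\theta$ takes values in $I_b$. Its unitization carries the rotation homotopy from $\diag(u,1)$ to $\diag(1,u)$ into a homotopy from $\diag(u,1)$ to $\diag(1,\theta^\sim(u))$. Thus
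\begin{equation}\label{eq:standard}
[\theta^\sim(u)]=[u]\quad\text{in }\K_1(I_b).
\end{equation}
By \eqref{eq:standard} and (K2), we have $(a,u)\lesssim_1(b,v)$ if and only if $\xi(a,u)\leq\xi(b,v)$, whichever standard map is used. So $\lesssim_1$ is a preorder and $\xi$ induces an order embedding, which is onto by (K2) and (K3). The two factors of $u\oplus v$ are the images of $u$ and $v$ under the standard maps into $\her(a\oplus b)$ given by $z=a^{1/2}w_1^*$ and $z=b^{1/2}w_2^*$. Hence $\xi$ is additive by \eqref{eq:standard}. Finally, $\xi(\phi(a),\phi^\sim(u))=S(\phi)(\xi(a,u))$ by definition. In particular, sums and induced maps do not depend on representatives.
\end{proof}

From now on we identify $\Cu_1$ with $S$. Stable rank one is not used again.

\subsection{The order-theoretic axioms}
Let $(x_n)$ be an increasing sequence in $\Cu(A)$ with supremum $x=[a]$. By (C1), each $(a-\epsilon)_+$ belongs to some $I_{x_n}$. Therefore $I_x=\overline{\bigcup_nI_{x_n}}$, and (K1) gives
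\begin{equation}\label{eq:sup}
\K_1(I_x)=\varinjlim_n\K_1(I_{x_n}).
\end{equation}

\begin{prop}\label{prop:axioms}
Let $A$ be a $C^*$-algebra.
\begin{itemize}
\item[(i)] Every increasing sequence $(s_n)$ in $S(A)$ has a supremum, namely its unique upper bound lying over $\sup_n|s_n|$.
\item[(ii)] We have $s\ll t$ in $S(A)$ if and only if $s\leq t$ and $|s|\ll|t|$.
\item[(iii)] The functor $S$ takes values in $\Cu^\sim$.
\end{itemize}
\end{prop}

\begin{proof}
(i) All the terms and all the upper bounds dominate $s_1$, so this follows from (U).

(ii) Suppose that $s\leq t$ and $|s|\ll|t|$, and let $(q_n)$ be increasing with supremum $q\geq t$. By (i), $|s|\leq|q_n|$ for some $n$. The elements $s^{|q_n|}$ and $q_n$ are both below $q$, so their $\K_1$-classes have the same image in $\K_1(I_{|q|})$. By \eqref{eq:sup}, they have the same image in $\K_1(I_{|q_m|})$ for some $m\geq n$. This means that $s\leq q_m$. Hence $s\ll t$.

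Now let $t$ be arbitrary, and write $|t|=\sup_ny_n$ with $y_n\ll y_{n+1}$. By \eqref{eq:sup}, after discarding finitely many terms, there is $r\leq t$ lying over $y_1$. The sequence $(r^{y_n})$ is $\ll$-increasing by the previous paragraph, and its supremum is $t$ by (i). This proves (O2). It also gives the remaining implication: if $s\ll t$, then $s\leq r^{y_n}\leq t$ for some $n$, and $|s|\leq y_n\ll|t|$.

(iii) We have proved (O1) and (O2). Addition and the maps $S(\phi)$ preserve the order, and they agree with addition and $\Cu(\phi)$ in the first coordinate. So (i) and (ii) reduce (O3), (O4), $0\ll0$, and the preservation of $\ll$ and of suprema by $S(\phi)$, to the same statements for $\Cu$. These hold by (C1).
\end{proof}

\section{Continuity of \texorpdfstring{$\Cu_1$}{Cu1}}\label{sec:cont}

Fix an inductive system $(A_i,\phi_{ij})_{i\in\Lambda}$ with limit $(A,\phi_i)$. Put $\sigma_{ij}:=S(\phi_{ij})$ and $\sigma_i:=S(\phi_i)$, and let
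\[
D:=\bigcup_{i\in\Lambda}\sigma_i(S(A_i)),
\]
which is a submonoid of $S(A)$.

Let $b\in(A_i\otimes\KK)_+$. In a product $c\,\phi_i(b)\,c'$, the factors $c,c'\in A\otimes\KK$ can be approximated from a common stage $j\geq i$. Hence $\bigcup_{j\geq i}\phi_j(I_{\phi_{ij}(b)})$ is dense in $I_{\phi_i(b)}$, and \S\ref{sec:limits} gives
\begin{equation}\label{eq:stage}
\K_1(I_{\phi_i(b)})=\varinjlim_{j\geq i}\K_1(I_{\phi_{ij}(b)}).
\end{equation}

\begin{lma}\label{lma:dense}
Every element of $S(A)$ is the supremum of a $\ll$-increasing sequence of elements of $D$.
\end{lma}

\begin{proof}
It suffices to find an element of $D$ between any $r\ll s$. Indeed, given a sequence $(s_n)$ as in (O2), we then choose $d_n\in D$ between $s_{2n}$ and $s_{2n+1}$.

Write $|s|=[a]$ and choose $\epsilon>0$ with $|r|\leq[(a-2\epsilon)_+]$. Choose $i$ and $c\in(A_i\otimes\KK)_+$ with $\|a-\phi_i(c)\|<\epsilon$, and put $b:=(c-\epsilon)_+$. Then $\|a-\phi_i(b)\|<2\epsilon$, and two applications of (C2) give
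\[
(a-2\epsilon)_+\lesssim\phi_i(b)=(\phi_i(c)-\epsilon)_+\lesssim a.
\]
Thus $y:=[\phi_i(b)]$ satisfies $|r|\leq y\leq|s|$. Then $r\leq r^y\leq s$ by (U), and $r^y\in D$ by \eqref{eq:stage}.
\end{proof}

\begin{lma}\label{lma:order}
Let $r,s,t\in S(A_i)$ satisfy $r\ll s$ and $\sigma_i(s)\leq\sigma_i(t)$. Then $\sigma_{il}(r)\leq\sigma_{il}(t)$ for some $l\geq i$.
\end{lma}

\begin{proof}
Write $|s|=[a]$ and $|t|=[b]$, and choose $\epsilon>0$ with $|r|\leq[(a-\epsilon)_+]$. Since $\phi_i(a)\lesssim\phi_i(b)$, density and the norm formula of \S\ref{sec:limits} give $j\geq i$ and $c\in A_j\otimes\KK$ with
\[
\|\phi_{ij}(a)-c\,\phi_{ij}(b)\,c^*\|<\epsilon.
\]
By (C2), $|\sigma_{ij}(r)|\leq y:=[\phi_{ij}(b)]$. The elements $\sigma_{ij}(r)^y$ and $\sigma_{ij}(t)$ both lie over $y$. Their images in $S(A)$ both lie over $[\phi_i(b)]$ and dominate $\sigma_i(r)$, so they are equal by (U). By \eqref{eq:stage}, their images in $S(A_l)$ are equal for some $l\geq j$. Hence $\sigma_{il}(r)\leq\sigma_{jl}(\sigma_{ij}(r)^y)=\sigma_{il}(t)$.
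\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:picture} and~\ref{prop:axioms}, only the universal property remains. Let $\tau_i:S(A_i)\to T$ be $\Cu^\sim$-morphisms with $\tau_j\sigma_{ij}=\tau_i$. We must show that there is a unique $\Cu^\sim$-morphism $\omega:S(A)\to T$ with $\omega\sigma_i=\tau_i$ for all $i$. Uniqueness follows from Lemma~\ref{lma:dense}.

If $\sigma_i(s)\leq\sigma_i(t)$, then Lemma~\ref{lma:order} gives $\tau_i(r)\leq\tau_i(t)$ for all $r\ll s$, and so $\tau_i(s)\leq\tau_i(t)$ by (O2). Since $\Lambda$ is directed, it follows that $\tau(\sigma_i(s)):=\tau_i(s)$ is a well-defined, order-preserving monoid morphism $\tau:D\to T$. For $s\in S(A)$, set
\[
\omega(s):=\sup\{\tau(d)\mid d\in D,\ d\ll s\}.
\]
Let $(d_n)$ be any $\ll$-increasing sequence of elements of $D$ with supremum $s$; there is one by Lemma~\ref{lma:dense}. It is cofinal in $\{d\in D\mid d\ll s\}$, so $\omega(s)$ exists and
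\begin{equation}\label{eq:omega}
\omega(s)=\sup_n\tau(d_n).
\end{equation}
Clearly $\omega$ preserves the order. Applying \eqref{eq:omega} to the image of a $\ll$-increasing sequence in $S(A_i)$ gives $\omega\sigma_i=\tau_i$. In particular, $\omega$ extends $\tau$ and $\omega(0)=0$. Applying \eqref{eq:omega} to the sum of two sequences, and using (O3) and (O4), shows that $\omega$ is additive.

Let $(s_n)$ be increasing with supremum $s$. Each $d\in D$ with $d\ll s$ is below some $s_n$, so $\tau(d)=\omega(d)\leq\sup_n\omega(s_n)$. Hence $\omega(s)=\sup_n\omega(s_n)$.

Finally, let $r\ll s$. By Lemma~\ref{lma:dense}, there are $i$ and $t\in S(A_i)$ with $r\ll\sigma_i(t)\leq s$. Since $\sigma_i$ preserves suprema, (O2) gives $t'\ll t$ with $r\leq\sigma_i(t')$. Then
\[
\omega(r)\leq\tau_i(t')\ll\tau_i(t)\leq\omega(s).
\]
Thus $\omega$ preserves $\ll$, and it is a $\Cu^\sim$-morphism.
\end{proof}

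\begin{rmk}
The passage from $s$ to $r$ in Lemma~\ref{lma:order} cannot be omitted. The algebras $C_0((0,1/n])$, with the restriction maps, have limit $0$, but the Cuntz class of the identity function is nonzero at every stage. So an equality in the limit need not hold at any stage, and $D$ is in general a proper quotient of the algebraic limit of the monoids $S(A_i)$.
\end{rmk}

\begin{rmk}
The proof shows that $S$ is continuous on the category of all $C^*$-algebras. Outside Proposition~\ref{prop:picture}, it uses only that $\K_1$ is a functor into abelian groups that preserves inductive limits and vanishes on the zero algebra. It therefore applies unchanged to any such functor, in the spirit of \cite{C23}. For the zero functor, it proves the continuity of $\Cu$.
\end{rmk}

\end{document}
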